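# Linear Bounded Automata without Space Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *overhead-free machine* is a linear bounded automaton that may write only symbols of its input alphabet. Hemaspaandra, Mukherji and Tantau introduced the classes DOF and NOF of languages accepted by deterministic and nondeterministic overhead-free machines. They proved that DOF contains all deterministic context-free languages and that NOF contains all context-free languages.

We show that, over the binary alphabet, both LBA problems have negative answers in this model. First, DOF ≠ NOF; in fact, an explicit context-free language lies outside of DOF. Some language in NOF is not accepted deterministically even with $\log_2 n-3\log_2\log_2 n$ additional bits of memory. Second, NOF is closed neither under complement nor under intersection.

On the positive side, we solve a problem of Hemaspaandra et al. by showing that a deterministic overhead-free machine can recognize $\{ww\mid w\in\{0,1\}^*\}$ in polynomial time.

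## 1 Introduction

The *space overhead* of a computation is the amount of memory that it uses beyond the memory that initially holds its input. The classical model of computation within the space of the input is the linear bounded automaton (LBA). Kuroda [11] asked whether nondeterministic LBAs can be made deterministic and whether they can be complemented. The first question is open, and Immerman [9] and Szelepcsényi [16] answered the second affirmatively. An LBA, however, can enlarge its tape alphabet and thereby help itself to a linear overhead. Hemaspaandra, Mukherji and Tantau [7] took this freedom away.

**Definition 1.1.** An *overhead-free machine* is a one-tape Turing machine whose tape holds an input from $\{0,1\}^*$ between two endmarkers. It cannot overwrite or pass the endmarkers, and it writes only 0s and 1s. DOF and NOF are the classes of languages accepted by deterministic and nondeterministic overhead-free machines, respectively. A *machine with overhead $s(n)$* has, in addition, a binary work tape, initially all zero, of which it visits at most $s(n)$ cells on inputs of sufficiently large length $n$.

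The model is defined in [7] for arbitrary alphabets; we use only the binary one. It is shown there that DOF contains all deterministic context-free languages as well as PSPACE-complete languages, and that every context-free language is accepted in polynomial time by a nondeterministic overhead-free machine (see also the survey [14]). The lower bounds noted in [7] derive from the space hierarchies of Feldman and Owings [5] and Seiferas [15]. They separate DOF and NOF from the corresponding linear-space classes, but not from each other.

Our main result, proved in Section 5, is that the simulation of context-free languages cannot be made deterministic, whatever the running time.

**Theorem 5.7.** *There is a context-free language over $\{0,1\}$ that does not belong to DOF.*

In particular, DOF ≠ NOF. With a less natural language, the separation survives a nearly logarithmic overhead. Here and below, "log" denotes the binary logarithm.

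**Theorem 4.1.** *There is a language that is the union of two languages in DOF, and hence belongs to NOF, but that is not accepted by any deterministic machine with overhead $\log n-3\log\log n$.*

The theorem of Immerman and Szelepcsényi also fails in the absence of overhead.

**Theorem 4.2.** *There is a language outside of NOF that is the intersection of two languages in NOF and whose complement belongs to NOF.*

To our knowledge, none of these separations was known. They exploit the fact that the input is the only work space, and they do not settle Kuroda's first question. They are also different from the recent exponential lower bounds for determinizing and complementing two-way finite automata [12, 13], which concern numbers of states of read-only machines.

All three proofs start from the observation that an overhead-free machine has few configurations per input, so that computations on different inputs must soon run together. Buhrman et al. [2] used a count of this kind to bound the average running time of catalytic machines, and Cook et al. [3] used it to invert permutations that are computable in place. In those settings computations are forbidden to merge. In ours they may, and the task is to find languages for which an early merger causes an error. For this we combine the count with the crossing sequences of Hennie [8].

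Hemaspaandra et al. single out the recognition of squares as an unsolved task, even for nondeterministic machines. In Section 6 we solve it.

**Theorem 6.1.** *The language $\{ww\mid w\in\{0,1\}^*\}$ is accepted in polynomial time by a deterministic overhead-free machine.*

The algorithm repeatedly finds that a part of its input either can be compressed or has a property that makes further information unnecessary. Dichotomies of this kind have been used in succinct data structures by Hagerup and Kammer [6] and, under the name "compress-or-random", in catalytic computation [4].

## 2 A Very Simple Separation

We first sketch the quickest argument for DOF ≠ NOF. Section 4.1 gives the details and a stronger result.

Suppose that a deterministic overhead-free machine accepts half of all inputs of length $n$. It has $O(n2^n)$ configurations, so two different inputs lead to the same configuration within $O(n)$ steps. If they differ in position $i$, the machine has forgotten the $i$th input bit. Since the two computations are short, such a position $i=i(n)$ can be found with $o(n)$ bits by examining one block of the tape at a time. Let different machines be treated at different lengths. Then no deterministic overhead-free machine accepts the set of words $w$ that have a 1 in position $i(|w|)$.

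A nondeterministic machine, on the other hand, can guess the half of the input that contains position $i(n)$. It erases the other half and uses the space gained to compute $i(n)$ and check its guess.

## 3 Preliminaries

We write $w[i]$ for the $i$th letter of a word $w$ and $w^R$ for its reversal. The endmarkers occupy positions $0$ and $n+1$, and the head starts in position 0. A machine need not halt on inputs that it does not accept. We call it *tidy* if, before accepting, it fills its tape with zeros and returns to position 0, so that it has a single accepting configuration for each $n$. Two additional states suffice to make a machine tidy.

A *cursor machine* has an ordinary work tape and holds a binary word, initially its input. It can move a cursor over the word and read or delete the letter under the cursor. The following lemma is a variant of the simulations in [7, Sections 3.2 and 3.4].

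**Lemma 3.1.** *For every work alphabet there is a constant $\kappa$ with the following property. Suppose that a cursor machine with this work alphabet has at all times visited at most $c+D/\kappa$ work cells, where $c$ is a constant and $D$ is the number of letters deleted so far. Then an overhead-free machine can simulate it with polynomial slowdown, and deterministically if the cursor machine is deterministic.*

*Proof.* We may pretend that the tape is longer by a constant number of cells, which are kept next to the head in the finite control. These cells and the $D$ freed cells form a *gap* at the position of the cursor. The gap holds the work tape, followed by padding of the form $0^*1$. The work tape is coded with $\kappa$ bits per cell, with special code words for its two ends and for the position of its head.

The simulating head stays in or next to the gap and remembers its offset within a code word, so it can always find both ends of the gap. A deletion lengthens the padding, and a visit to a new work cell shortens it. A cursor move shifts the gap by one cell, which takes one sweep over the gap. ∎

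**Lemma 3.2.** *Let $A$ be accepted in work space $o(n)$ by a Turing machine with a read-only input. Suppose that membership in $A$ never depends on the last $\lfloor n/2\rfloor$ letters of an input of length $n$, or never depends on the first $\lfloor n/2\rfloor$ letters. Then $A\in\mathrm{NOF}$, and $A\in\mathrm{DOF}$ if the machine is deterministic.*

*Proof.* A cursor machine deletes letters at the irrelevant end and counts them in binary. It stops as soon as at most $D+1$ letters remain, which it can test with $O(\log(D+2))$ work cells. Now $D=\lfloor n/2\rfloor$, and it simulates the given machine, treating the deleted letters as zeros. Apply Lemma 3.1. ∎

Fix an input length $n$ and a set of head positions, called *posts*, that includes 0. A *checkpoint* is a configuration whose head is on a post. A *phase* is a computation of at least one step from a checkpoint to the next checkpoint. A checkpoint is *live* if the accepting configuration is reachable from it.

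**Lemma 3.3.** *Consider a tidy overhead-free machine with $q$ states and $\pi$ posts, a set $A$ of at least two accepted words of length $n$, and an integer $t\ge1$. For all but at most $\pi q2^n/t$ words $w\in A$, there are a word $w'\in A\setminus\{w\}$ and a live checkpoint that is reachable from both $w$ and $w'$ within $2t$ phases.*

*Proof.* Join every nonaccepting live checkpoint to its successor on a path to the accepting configuration with as few phases as possible. This yields a rooted tree with at most $\pi q2^n$ nodes. Mark the initial configurations of the words in $A$.

If two marked nodes are at distance at most $2t$, their lowest common ancestor is a checkpoint as required. Call a marked node isolated if no other marked node is within distance $2t$. The balls of radius $t$ around isolated nodes are disjoint. Each has more than $t$ nodes, because the tree contains a second marked node. ∎

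In Section 4 we divide the tape into $k$ *blocks* of $m=n/k$ cells, attaching the endmarkers to the outer blocks. The posts are position 0 and the cells on either side of a boundary between blocks, so $\pi\le2k$. A phase then reads and writes only the block in which it starts.

The *log* of a computation that ends at a checkpoint lists the state and the head position at each of its checkpoints. For a log $\xi$, a block $j$ and $c\in\{0,1\}^m$, let $S_{\xi,j}(c)$ be the set of initial contents of block $j$ that can be turned into $c$ by carrying out, in order, the phases that $\xi$ prescribes for that block. Consider the checkpoint with tape $c_1\cdots c_k$ whose state and head position form the last entry of $\xi$. Then

$$w_1\cdots w_k\text{ can reach this checkpoint with log }\xi\iff w_j\in S_{\xi,j}(c_j)\text{ for }j=1,\dots,k.\tag{1}$$

Given $\xi$, membership in $S_{\xi,j}(c)$ is a reachability question about configurations of $O(m+\log(qn))$ bits.

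## 4 Diagonal Separations

In both subsections we fix an enumeration $\mathcal M_0,\mathcal M_1,\dots$ of the machines to be defeated, with $i$ serving as a description of $\mathcal M_i$. At a length $n=2^e$ we *attack* $\mathcal M_i$, where $2^i$ is the largest power of 2 that divides $e$. Let $k$ be the largest power of 2 bounded by $\log\log\log\log n$, and take $m=n/k$.

Call a power $n$ of 2 *active* if $k\ge2$ and the attacked machine has at most $k-2$ states and a description of at most $k$ bits. Every machine is attacked at infinitely many active lengths. The languages constructed below contain only words of active lengths.

### 4.1 Determinism

**Theorem 4.1.** *There is a language that is the union of two languages in DOF, and hence belongs to NOF, but that is not accepted by any deterministic machine with overhead $\log n-3\log\log n$.*

*Proof.* Enumerate the deterministic machines with a binary work tape. For an active $n$, restrict the attacked machine to $\lfloor\log n-3\log\log n\rfloor$ work cells, regard the work tape as part of the finite control, and make the result tidy. This yields an overhead-free machine with $q=O(kn/(\log n)^2)$ states. Take $t=8kq$. A log with at most $2t$ phases fits in $O(t\log n)=o(n)$ bits.

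Search through all pairs $(\xi,\xi')$ of such logs that have the same last entry. Look for a pair with the following two properties:

- for every block $j$ there are $a,a',c$ with $a\in S_{\xi,j}(c)$ and $a'\in S_{\xi',j}(c)$;
- for some block these can be chosen with $a\ne a'$.

For the first such pair, block and triple found, let $i(n)$ be the first tape position at which $a$ and $a'$ differ. If the search fails, take $i(n)=1$. Each membership test is a deterministic simulation of one block, so $i(n)$ is computable in space $O(m)+o(n)=o(n)$.

Let $A$ be the set of words $w$ of active length with $w[i(|w|)]=1$. Split $A$ into two languages according to whether $i(n)\le n/2$. By Lemma 3.2, both belong to DOF.

Suppose that a deterministic machine with the stated overhead accepts $A$, and let $n$ be a large active length at which it is attacked. It accepts $2^{n-1}$ words of length $n$, whereas $2kq2^n/t=2^{n-2}$. By Lemma 3.3 and (1), the search succeeds. By (1) again, two inputs that differ in position $i(n)$ reach the same configuration. Both or neither are accepted, but exactly one of them belongs to $A$, a contradiction. ∎

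### 4.2 Complementation

For a nondeterministic machine a merger is harmful only if it is live, and we cannot afford to test liveness. We therefore choose a language for which most of the possible mergers would involve a word outside of the language.

**Theorem 4.2.** *There is a language outside of NOF that is the intersection of two languages in NOF and whose complement belongs to NOF.*

*Proof.* Enumerate the nondeterministic overhead-free machines. Let $n$ be active and make the attacked machine tidy. It then has at most $2k^22^n$ checkpoints. Take
$$d=2\log k+7,\qquad \delta=2^{-2d},\qquad t=32k^2/\delta .$$
Only logs with at most $2t$ phases are considered below. Their number is $\Lambda=2^{k^{O(1)}}$.

Identify block contents with elements of the field $\mathrm{GF}(2^m)$. A *seed* $\sigma$ consists of a nonzero field element $\alpha$, a binary $d\times m$ matrix $G$ and two vectors $b_1,b_2\in\{0,1\}^d$. It has $O(dm)=o(n)$ bits. For a word $x=x_1\cdots x_{k/2}$ of $k/2$ blocks, let $\varphi(x)=\sum_j\alpha^jx_j$, and define
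$$B_\sigma=\{xy: |x|=|y|=n/2,\ G\varphi(x)=b_1,\ G\varphi(y)=b_2\}.$$

A *predecessor* of a checkpoint is an input that can reach it within $2t$ phases. A *junction* is a checkpoint with at least two predecessors, and it is *safe* if all of them belong to $B_\sigma$. A word in $B_\sigma$ is *covered* if it is a predecessor of a safe junction, and *exposed* otherwise.

If the accepted words of length $n$ are exactly those in $B_\sigma$, then every live junction is safe. For large $n$, Lemma 3.3 then shows that at most $\delta2^n/16$ words are exposed. Our goal is to find a seed with more exposed words than that.

*A good seed exists.* Choose $\sigma$ uniformly at random. The expected size of $B_\sigma$ is $\delta2^n$. A set of $z$ field elements has affine dimension at least $\log z$ over $\mathrm{GF}(2)$, so $G$ is constant on it with probability at most $z^{-d}$.

Take $R=16k\Lambda/\delta$. Call a predecessor $w$ of a checkpoint with tape $c_1\cdots c_k$ *thick* if it can reach the checkpoint with a log $\xi$ such that $|S_{\xi,j}(c_j)|>R$ for some $j$. Otherwise call it *thin*.

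Let $w$ be a thick predecessor of a safe junction, and write $S=S_{\xi,j}(c_j)$ for the large set. By (1), replacing the $j$th block of $w$ by any element of $S$ gives another predecessor, and hence a word in $B_\sigma$. Thus $G$ is constant on $\alpha^{j'}S$, where $j'$ is the index of block $j$ within its half. This has probability at most $|S|^{-2}$, and $|S|2^{n-m}$ words have their $j$th block in $S$. Summing over the at most $\Lambda k2^m$ triples $(\xi,j,c_j)$, we bound the expected number of thick predecessors of safe junctions by
$$\Lambda k2^n/R=\delta2^n/16 .$$

Now consider a junction with $r\ge1$ thin predecessors. By (1), $r\le\Lambda R^k=2^{k^{O(1)}}$. Fix $\max\{2,r\}$ predecessors. Either their left halves or their right halves form a set of $z\ge\max\{2,\sqrt r\}$ words. A nonzero polynomial of degree at most $k/2$ has at most $k/2$ roots, so $\varphi$ is injective on this set except with probability at most $z^2k2^{-m}$. Since $b_1$ and $b_2$ are independent of $\alpha$ and $G$, the junction is safe with probability at most $\delta(z^{-d}+z^2k2^{-m})$.

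We have $rz^{-d}\le2^{2-d}=1/(32k^2)$. Summing over all junctions, the expected number of thin predecessors of safe junctions is at most $(1/16+o(1))\delta2^n$. For large $n$, therefore, some seed exposes at least a fraction $3\delta/4$ of all words.

*A good seed can be found.* Fix a seed. For block $j$ and contents $a$ and $c$, the *profile* of $(a,c)$ is the set of all triples
$$(\xi,\ G\alpha^{j'}a',\ [a'=a])\qquad\text{with }a'\in S_{\xi,j}(c),$$
where $[a'=a]$ is a truth value. The *type* of $a$ consists of $G\alpha^{j'}a$ and the set of profiles of $(a,c)$ for all $c$.

The types of the $k$ blocks of $w$ determine whether $w$ is exposed. Indeed, a checkpoint gives rise to a last log entry and one profile from each type, and all such combinations occur. By (1), its predecessors arise by selecting a log with that last entry and, from each profile, a triple with that log. The selected triples tell whether the predecessor equals $w$ and whether it belongs to $B_\sigma$.

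A type can be written with $2^{2^{k^{O(1)}}}=O(\log n)$ bits, so there are $n^{O(k)}$ sequences of $k$ types. The fraction of exposed words is a sum, over some of these sequences, of products of $k$ relative frequencies of types. Each frequency is found by enumerating the contents of one block. Calculating with $\lceil\sqrt n\rceil$ binary places, we obtain the fraction to within $\delta/8$ for large $n$.

Let $\sigma(n)$ be the first seed whose estimate is at least $\delta/2$. For large $n$ it exists, and it exposes at least a fraction $3\delta/8>\delta/16$ of all words.

Apart from the tests $a'\in S_{\xi,j}(c)$, this computation is deterministic and uses $O(dm)$ bits. Nondeterministic space $s(n)\ge\log n$ is closed under complement with a constant-factor increase in space [9, 16]. Hence a nondeterministic machine can certify either outcome of such a test in space $O(m)$. It can therefore compute $\sigma(n)$ in space $o(n)$, in the sense that some branch succeeds and all successful branches give the correct seed.

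*The language.* Let $B$ be the union of the sets $B_{\sigma(n)}$ over the active $n$ for which $\sigma(n)$ exists. Every machine errs on $B$ at all large active lengths at which it is attacked, so $B\notin\mathrm{NOF}$.

Write $B=B'\cap B''$, where $B'$ imposes only the condition on $x$ and $B''$ only that on $y$. By Lemma 3.2, both languages and both of their complements belong to NOF. The complement of $B$ is the union of the latter two and belongs to NOF as well. ∎

## 5 A Context-Free Language outside of DOF

The language of Theorem 4.1 tests a single letter whose position is hard to compute. We now let a context-free condition on the whole input select the position. A new difficulty arises, since two inputs that merge may select different positions. Most of this section shows that a machine cannot profit from this.

### 5.1 The Language

The *height* $h(w)$ of a binary word is its number of 1s minus its number of 0s. The *levels* of $w$ are the heights of its prefixes, including the empty one, and $\underline h(w)$ is the lowest level. Take
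$$p(w)=h(w)+\underline h(w).$$

A *left witness* for $w$ is a factorization $w=uy$ in which $u$ ends with 1 and $p(y)=3|u|$. A *right witness* is a factorization $w=yz$ in which $z$ begins with 0 and $p(y)=-2|z|$. Let $L$ be the set of words that have a witness.

Removing the first letter of $y$ changes $p(y)$ by at most 2, and removing the last letter lowers it by at most 1. For fixed $w$, therefore:

- $p(y)-3|u|$ is strictly decreasing in $|u|$;
- $p(y)+2|z|$ is strictly increasing in $|z|$.

Both quantities start at $p(w)$. Hence a word has at most one witness. A left witness requires $p(w)>0$, and a right witness requires $p(w)<0$.

**Lemma 5.1.** *$L$ is context-free, and for infinitely many $n$ it contains at least a fraction $1/50$ of the words of length $n$.*

*Proof.* Let $D$ be the set of words of height 0 without negative levels. Every word $y$ belongs to $(D0)^a(D1)^bD$ for $a=-\underline h(y)$ and $b=h(y)+a$, and for no other $a$ and $b$. Since $p(y)=b-2a$, the following grammar with start symbol $S$ generates $L$:
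$$\begin{aligned}
S&\to AD\mid B, & A&\to 0AEEE\mid 1AEEE\mid 1CEEE,\\
B&\to D0B0\mid D0B1\mid D0CD0, & C&\to\varepsilon\mid D0CEE,\\
D&\to\varepsilon\mid 1D0D, & E&\to D1.
\end{aligned}$$

Let $f_n$ be the fraction of words of length $n$ that belong to $L$. Suppose that $p(y)$ is even and negative. Then $y$ extends to a right witness $yz$ for half of all $z$ of length $-p(y)/2\le|y|$. It thereby contributes $2^{-|y|-1}$ to some $f_n$ with $n\le2|y|$, and no word is counted twice.

For large $r$, at least a third of the words $y$ of length $r$ satisfy $p(y)\le h(y)\le-2$. For each of them, one of $p(y)$ and $p(y1)=p(y)+1$ is even and negative. Each large even $r$ thus accounts for a total contribution of at least $1/12$. It follows that $\sum_{n\le2N+2}f_n\ge N/24-O(1)$, which implies the claim. ∎

Define two morphisms by
$$\lambda(0)=0,\quad\lambda(1)=00001,\qquad\rho(0)=001,\quad\rho(1)=0.$$
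Then $|\lambda(u)|=3|u|+2h(u)$ and $|\rho(z)|=2|z|-h(z)$.

**Lemma 5.2.**

*(a) Let $w=xy$, and let the lowest level of $w$ be attained by a prefix of length at least $|x|$. If $0<p(w)\le|\lambda(x)|$, then $w\in L$ exactly if $\lambda(x)[p(w)]=1$.*

*(b) Let $w=yx$, and let the lowest level of $w$ be attained by a prefix of length at most $|y|$. If $0<-p(w)\le|\rho(x)|$, then $w\in L$ exactly if $\rho(x^R)[-p(w)]=1$.*

*Proof.* (a) If $w=uy'$ and $u$ is a prefix of $x$, then $p(w)=2h(u)+p(y')$. Thus $p(y')-3|u|=p(w)-|\lambda(u)|$. For longer $u$ the left-hand side is negative, by monotonicity. The 1s of $\lambda(x)$ are in the positions $|\lambda(u)|$, where $u$ is a prefix of $x$ that ends with 1.

(b) If $w=y'z$ and $z$ is a suffix of $x$, then $p(w)=p(y')+h(z)$. Thus $p(y')+2|z|=p(w)+|\rho(z)|$, and we conclude in the same way. ∎

### 5.2 Loops

For the rest of the section, assume that a tidy deterministic overhead-free machine accepts $L$. A *two-track word* is a pair $X=(X_1,X_2)$ of binary words of a common length $|X|$. Two-track words are concatenated track by track.

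**Lemma 5.3.** *There are two-track words $P$ and $S$ and a set of nonempty two-track words, called* loops, *that is closed under concatenation and has the following properties.*

*(a) $P_1S_1\ne P_2S_2$.*

*(b) If $X$ is a loop, then both or neither of the tracks of $PXS$ belong to $L$.*

*(c) Let $j\in\{1,2\}$ and $g\ge1$, and let $E_\ell\subseteq\{0,1\}^{g\ell}$ be sets with $\liminf_{\ell\to\infty}|E_\ell|/2^{g\ell}>0$. Then some word in some $E_\ell$ can be cut after one letter in each of its $g$ parts of length $\ell$, in such a way that the piece between any two cuts is the $j$th track of a loop.*

*Proof.* The crossing sequence of a finite computation at a boundary between two cells lists the states in which the head crosses the boundary. Suppose that two computations have the same crossing sequence at one boundary each. Then the left part of one input followed by the right part of the other has a computation that acts on each part as the original computation did [8].

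A *merger* is a pair of computations, on inputs of equal length, that end in the same configuration. Its *signature* at a boundary is the pair of its two crossing sequences there. The parity of the length of a crossing sequence tells on which side the head ends up. Pasting two mergers together at boundaries with equal signatures therefore gives another merger. Both or neither of the inputs of a merger belong to $L$.

Divide a word of length $n$ into consecutive *$\ell$-windows* of length $\ell$, ignoring a remainder. Call the word *normal* if, for every $\ell\le\log\log n$, every word of length $\ell$ accounts for a fraction $2^{-\ell}\pm n^{-1/4}$ of the $\ell$-windows. By Chebyshev's inequality, all but a fraction $o(1)$ of the words are normal. By Lemma 5.1, $L$ contains at least $2^n/100$ normal words for infinitely many $n$.

Apply Lemma 3.3 to these words, with every position a post. We obtain a merger of two distinct normal words that has $O(n)$ steps. At half of the boundaries or more, its signature has length $O(1)$. Hence there are a signature $\sigma$ and a constant $c>0$ such that, for infinitely many $n$, some merger of two distinct normal words of length $n$ has signature $\sigma$ at $cn$ or more boundaries.

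Cut the pair of inputs of one of these mergers at such a boundary to obtain $P$ and $S$. Define a loop to be a two-track word that occurs between two boundaries with signature $\sigma$ in some merger. Closure under concatenation and (b) follow by pasting, and (a) is clear.

For (c), choose $\gamma>0$ and $\ell_0$ such that $|E_\ell|\ge\gamma2^{g\ell}$ for $\ell\ge\ell_0$. Choose a multiple $K$ of $g$ with $(1-\gamma)^{K/g}\le c/4$, and take $J=\lceil4K/c\rceil$. Consider the $j$th input of one of the mergers above, for large $n$.

Say that a window is *hit* if one of its letters is followed by a boundary with signature $\sigma$. Let $f(\ell)$ be the fraction of $\ell$-windows that are hit, so that $c-o(1)\le f(\ell)\le1$ for fixed $\ell$. For one of the values $\ell=\ell_0K^i$ with $0\le i<J$, we have $f(K\ell)-f(\ell)\le1/J$.

Call a $K\ell$-window *full* if all of its $K$ subwindows of length $\ell$ are hit. A window that is hit but not full has a subwindow that is not hit. The fraction of such windows is therefore at most $K/J+o(1)\le c/4+o(1)$, and a fraction of at least $3c/4-o(1)$ of the $K\ell$-windows are full.

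By normality, in all but a fraction $c/4+o(1)$ of the $K\ell$-windows, one of the $K/g$ consecutive pieces of length $g\ell$ belongs to $E_\ell$. Some full window has this property, and (c) follows. ∎

We use the following consequence of Donsker's theorem [1]. Every nonempty open set of continuous paths that start at 0 contains the rescaled sequence of levels of a random word with a probability that stays bounded away from zero as the length of the word grows.

**Lemma 5.4.** *For $j\in\{1,2\}$, the following holds.*

*(a) Every binary word is a factor of the $j$th track of a loop.*

*(b) The heights of the $j$th tracks of loops form a group $d\mathbb Z$ with $d\ge1$.*

*(c) For every $C\ge1$ and every residue class modulo $d$, there is a loop $W$ such that $\underline h(W_j)$ belongs to the class and $\underline h(W_j)\le\min\{0,h(W_j)\}-C$.*

*Proof.* We apply Lemma 5.3(c).

(a) Take $g=3$, and let $E_\ell$ consist of the words whose middle third contains the given word.

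(b) Take $g=3$, and let $E_\ell$ consist of the words in which every level in the first third is below every level in the last third. This yields a loop of positive height on track $j$, and negative height is obtained symmetrically. A subsemigroup of $\mathbb Z$ with elements of both signs is a group.

(c) Call a word of length $3\ell$ a *valley* if its lowest level is at least $C$ below all levels in its outer thirds. We claim that, for each residue class, the valleys whose lowest level is in that class form a fraction of all words that is bounded away from zero for large $\ell$.

Start with a word of length $3\ell-2(C+d)$ that first attains its lowest level after between $1.4\ell$ and $1.6\ell$ letters. A constant fraction of all words qualify. Insert $0^s1^s$ at that point, with $s\in\{C+1,\dots,C+d\}$ chosen to give the desired residue, and append $(10)^{C+d-s}$. The result is a valley, and each valley arises in at most $d$ ways. This proves the claim.

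Now take $g=3d$. Let $E_\ell$ consist of the concatenations of $d$ valleys in which the lowest level of the $r$th valley, measured from the start of the whole word, is congruent to $r$ modulo $d$. By the claim, Lemma 5.3(c) applies. By (b), the levels at all cuts are congruent modulo $d$. The $d$ pieces between the first and the last cut of a valley therefore realize all residue classes. ∎

### 5.3 Comparing the Two Tracks

We first show that the two tracks of a loop rise by the same amount. Otherwise the tracks could be made to select positions far apart, and we could change the letter seen by one of them without disturbing the other.

**Lemma 5.5.** *Every loop has the same height on both tracks.*

*Proof.* It suffices to consider loops $U$ with $e=h(U_1)>0$, since every loop acquires this property when it is followed by a high power of such a loop. Suppose that $h(U_2)\ne e$.

Choose $a\ge0$ with $a+5\equiv1\pmod e$, and let $F$ be a loop whose first track contains $(0^a1)^e$. Then $\lambda(F_1)$ has 1s in positions from all residue classes modulo $e$. Let $H$ be a loop whose first track contains $2|\lambda(F_1)|$ consecutive 0s. With $r=|\lambda(H_1)|$, take
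$$X=HF^r,\qquad\tilde X=F^rH.$$
Within the positions occupied by that run of 0s in $\lambda(X_1)$, the word $\lambda(\tilde X_1)$ contains a full copy of $\lambda(F_1)$. Every residue class modulo $e$ therefore contains a $\tau$ with $\lambda(X_1)[\tau]=0$ and $\lambda(\tilde X_1)[\tau]=1$.

Let $N$ be a loop with $h(N_1)=0$. Let $Q$ be a loop whose lowest level on each track is at most $-2(|P|+|N|+|X|)$. To obtain $Q$, follow a high power of a loop that descends on track 1 by a much higher power of a loop that descends on track 2. Consider
$$v=PN^iXQU^kS,\qquad\tilde v=PN^i\tilde XQU^kS.$$

On track 1, the lowest level is attained after $X$ or $\tilde X$. For large $k$ we have $p(v_1)=p(\tilde v_1)=c+ke$, where $c$ does not depend on $i$ or $k$. Choose $\tau$ as above with $\tau\equiv c-|\lambda(P_1)|\pmod e$. Let $i$ be a large multiple of $e$, and determine the integer $k$ by
$$c+ke=|\lambda(P_1N_1^i)|+\tau .$$
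Then $ke=3i|N|+O(1)$ as $i\to\infty$. By Lemma 5.2(a), $v_1\notin L$ and $\tilde v_1\in L$.

We show that $v_2$ and $\tilde v_2$ have the same witness positions, which contradicts Lemma 5.3(b). By the choice of $Q$, exchanging the factors $X_2Q_2$ and $\tilde X_2Q_2$ in a word changes neither its length nor its value under $p$.

A left witness $uy$ is therefore preserved unless the last letter of $u$ lies in $X_2$ or $\tilde X_2$. In that case $3|u|=ke+O(1)$, while $p(y)=ke'+O(1)$. Here $e'=h(U_2)$ if $h(U_2)\ge0$, and $e'=2h(U_2)$ otherwise. Since $e'\ne e$, there is no such witness for large $i$.

A right witness $yz$ satisfies $2|z|=-p(y)\le2|y|$, so $y$ includes the first half of the word. For large $i$ this half includes all of $Q_2$, because $|PN^iXQ|\le k|U|/3+O(1)$. Right witnesses are thus preserved as well. ∎

We may now speak of the height of a loop, and the number $d$ of Lemma 5.4 is the same for both tracks. Fix loops $U$ and $V$ of heights $d$ and $-d$, and take $C=\max\{|U|,|V|\}$.

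A loop is *neutral* if its height is 0. Every loop can be made neutral by appending a power of $U$ or $V$. The *depths* of a neutral loop $Y$ are $\mu_1=-\underline h(Y_1)$ and $\mu_2=-\underline h(Y_2)$, and $Y$ is *deep* if both are at least $C$.

Fix a neutral loop $N$. For a neutral loop $Z$ and $j\in\{1,2\}$, define the infinite words
$$x_j(Z)=P_jZ_jN_jN_j\cdots,\qquad y_j(Z)=S_j^RZ_j^RN_j^RN_j^R\cdots,$$
and take $c_j=2h(P_j)+h(S_j)$.

**Lemma 5.6.** *There is an integer $\Delta$ such that*
$$\lambda(x_1(Z))[s]=\lambda(x_2(Z))[s+\Delta]\quad\text{and}\quad\rho(y_1(Z))[s+\Delta]=\rho(y_2(Z))[s]\tag{2}$$
*for all neutral loops $Z$ and all $s$ with $s\ge1$ and $s+\Delta\ge1$. Moreover, there are deep loops with arbitrarily large depths, and $\Delta=(c_2-\mu_2)-(c_1-\mu_1)$ for every deep loop with sufficiently large $\mu_1$.*

*Proof.* Let $\mathcal J$ be the set of pairs of depths of deep loops. Concatenation shows that $\mathcal J$ is closed under componentwise maximum. If $Y$ is deep, then $V^aYU^a$ is deep, and both of its depths are larger by $ad$.

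Every sufficiently large integer occurs in $\mathcal J$ as a first component, and also as a second component. To see this, take $W$ as in Lemma 5.4(c). For large $a$, the loop $V^aWU^{a-h(W)/d}$ is deep and has depth $ad-\underline h(W_j)$ on track $j$.

Let $Y$ be deep with depths $(\mu_1,\mu_2)$, and write $\Delta(\mu_1,\mu_2)=(c_2-\mu_2)-(c_1-\mu_1)$. For a neutral loop $Z$, consider
$$v=P\,ZN^r\;V^aYU^a\;U^i\;N^rZ\,S .$$
If $a$ is large and $i\ge0$, both tracks attain their lowest level within $Y$, and
$$p(v_j)=c_j-\mu_j+(i-a)d .$$
Here $i-a$ can be any integer, and $r$ can be arbitrarily large. By Lemmas 5.2 and 5.3(b), the equations (2) therefore hold with $\Delta=\Delta(\mu_1,\mu_2)$ for certain $s$. The first holds for all admissible $s\equiv c_1-\mu_1\pmod d$, and the second for all admissible $s$ with $s+\Delta\equiv\mu_1-c_1\pmod d$.

We claim that $\mu_1$ determines $\mu_2$. Otherwise two different values $\Delta'$ and $\Delta''$ satisfy
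$$\lambda(x_2(Z))[s+\Delta']=\lambda(x_2(Z))[s+\Delta'']$$
for all $Z$ and all $s$ in one residue class with $s,\,s+\Delta',\,s+\Delta''\ge1$. Choose $b\ge|\Delta'|+|\Delta''|$ with $b+5\equiv1\pmod d$, and choose $Z$ such that $Z_2$ contains $(0^b1)^d0^b$. In $\lambda(x_2(Z))$, this factor yields 1s in positions from all residue classes modulo $d$, each with at least $b$ zeros on either side. Letting $s+\Delta'$ be the position of a suitable one of these 1s, we obtain a contradiction. By symmetry, $\mu_2$ also determines $\mu_1$.

Thus $\mathcal J$ is the graph of a bijection between two sets of positive integers, each of which contains all large integers. By closure under maximum, the bijection is increasing. Hence $\mu_2-\mu_1$ is constant for large $\mu_1$, and so is $\Delta(\mu_1,\mu_2)$. Since large values of $\mu_1$ occur in all residue classes, (2) holds for all admissible $s$. ∎

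**Theorem 5.7.** *There is a context-free language over $\{0,1\}$ that does not belong to DOF.*

*Proof.* The language $L$ is context-free by Lemma 5.1. We complete the refutation of our assumption that $L\in\mathrm{DOF}$. Interchanging the tracks if necessary, assume that $\Delta\ge0$. Let $Y$ be a deep loop whose depths $\mu_1,\mu_2$ are large enough for Lemma 5.6 and large compared with $\Delta$, $|P|$, $|S|$ and $|N|$. Write $x_j=x_j(Y)$ and $y_j=y_j(Y)$.

By (2), deleting the first $\Delta$ bits of $\lambda(x_2)$ leaves $\lambda(x_1)$. The deletion cannot stop inside the image $00001$ of a letter, because $\lambda(x_1)$ has no 1 among its first four bits. Since $\lambda$ is injective on infinite words, and the same reasoning applies to $\rho$, there are finite words $\alpha$ and $\beta$ with
$$x_2=\alpha x_1,\qquad y_1=\beta y_2,\qquad|\lambda(\alpha)|=|\rho(\beta)|=\Delta .$$

In particular, $|\alpha|,|\beta|\le\Delta$. The lowest level of $x_j$ is $h(P_j)-\mu_j$, and the highest level of $y_j$ is $h(S_j)+\mu_j$. As the depths are large, it follows that
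$$h(P_2)-\mu_2=h(\alpha)+h(P_1)-\mu_1,\qquad h(S_1)+\mu_1=h(\beta)+h(S_2)+\mu_2 .$$
Consequently,
$$2h(\alpha)-h(\beta)=(c_2-\mu_2)-(c_1-\mu_1)=\Delta .$$

Comparing this with $\Delta=3|\alpha|+2h(\alpha)$ gives $h(\beta)=-3|\alpha|$. Comparing it with $\Delta=2|\beta|-h(\beta)$ gives $h(\alpha)=|\beta|$. Hence $3|\alpha|\le|\beta|\le|\alpha|$, and $\alpha$ and $\beta$ are empty. But then $P_1=P_2$ and $S_1=S_2$, contrary to Lemma 5.3(a). ∎

## 6 Recognizing Squares

A machine that wants to compare the two halves of its input cannot begin by finding the middle, since it has no room for a counter. We instead compare pieces near the beginning with their counterparts without locating the latter. This frees space, which allows longer pieces to be handled.

**Theorem 6.1.** *The language $\{ww\mid w\in\{0,1\}^*\}$ is accepted in polynomial time by a deterministic overhead-free machine.*

*Proof.* We describe a cursor machine and appeal to Lemma 3.1. Inputs of odd length are rejected. For an input $x$ of length $n=2\nu$, call the positions $i$ and $i+\nu$ *partners*.

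The machine works in stages with parameters $k=4,4\cdot16,4\cdot16^2,\dots$, as long as $n\ge10k$. At the start of a stage, the first $a$ and the last $b$ positions of $x$ are *closed*, where $a+b\le k/4$; initially $a=b=0$. The letters in the other positions are still present. A closed letter is present, *recoverable* from a record on the work tape, or *discarded*. Only letters in the first half are discarded, and we maintain the following invariant:

> $x$ is a square if and only if every nondiscarded letter in the first half agrees with its partner.

Write the part of $x$ that is not closed as $uy$, where $|u|=k/4$. Let $B$ and $A$ be the prefix and the suffix of $y$ of length $k$. The machine can reach all of their letters from the endmarkers with counters of $O(\log k)$ bits.

*Case 1: Some word of length $k/4$ occurs in two different places, each of them inside $A$ or inside $B$.* Delete the later occurrence, and record the positions of both as distances from the ends of $x$. As in Lempel–Ziv compression [17], every deleted letter equals the letter a fixed distance to its left. Repeated use of this relation leads to a letter that is present, so the deleted letters are recoverable.

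*Case 2: There is no such word.* Take $r=a+b+k/4\le k/2$. A *window* is an occurrence in $y$ of a factor of length $2k+r$. Its *key* is obtained by dropping the $a+b$ letters that follow its first $k$ letters.

For each of the first $20k^2$ primes, count modulo 2 the windows whose key, read as a binary number, is congruent to $AuB$ modulo the prime. (These are the fingerprints of Karp and Rabin [10].) If the count is odd for a majority of the primes, delete and discard $u$. Otherwise reject.

To justify this, assume first that all pairs of partners within $y$ agree. Then
$$y=v\,e\,u'\,v,$$
where $|e|=a+b$ and $u'$ is the word in the partner positions of $u$. Since $|v|=\nu-r\ge k$, the word $v$ begins with $B$ and ends with $A$. The windows inside the two copies of $v$ cancel modulo 2. At most $3k$ windows remain, namely those that overlap $eu'$. One of them is $Aeu'B$, whose key equals $AuB$ exactly if $u'=u$.

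Every other remaining window is displaced from this one by some $i$ with $0<|i|<k+r$. For $i>0$, its first $k$ letters overlap the $A$ of $Aeu'B$ in $\max\{0,k-i\}$ positions and the $B$ in $\max\{0,i-r\}$ positions. One of these numbers is at least $(k-r)/2\ge k/4$. If the key were $AuB$, these $k$ letters would spell $A$, and Case 1 would apply. For $i<0$, the same argument applies to the last $k$ letters and $B$.

A key different from $AuB$ is congruent to it modulo fewer than $3k$ primes. Fewer than $9k^2$ primes are therefore misleading, and the majority count is odd exactly if $u'=u$. Thus a rejection is correct, and discarding $u$ preserves the invariant.

If, on the other hand, some pair of partners within $y$ disagrees, then $x$ is not a square. A rejection is again correct, and discarding $u$ leaves the disagreement in place. This ends Case 2.

In either case, the stage concludes by closing $u$, $B$ and $A$. Now $a+b\le5k/2\le16k/4$, as the next stage requires. Closed letters are never deleted later, so the records remain valid. When $n<10k$, the machine computes $n$ and checks the condition in the invariant directly, using its records and counters of $O(\log k)$ bits.

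It remains to bound the resources. The primes have $O(\log k)$ bits. The residue of a key is found by moving the cursor forward and back under the control of a counter, and the end of $y$ is detected by a look-ahead of $O(k)$ letters. Together with the $O(\log k)$ records, the machine needs $O((\log k)^2)$ work cells while its parameter is $k$. For $k>4$, the preceding stage deleted $k/64$ letters, so the hypothesis of Lemma 3.1 holds for a suitable constant $c$. There are $O(\log n)$ stages, each of which takes polynomial time. ∎

## References

1. P. Billingsley. *Convergence of Probability Measures*, 2nd edition. Wiley, 1999.
2. H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman. Computing with a full memory: Catalytic space. In *Proc. STOC 2014*, 857–866.
3. J. Cook, S. Ghentiyala, I. Mertz, E. Pyne and N. Sheffield. The structure of in-place space-bounded computation. arXiv:2510.12005, 2025.
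4. J. Cook, J. Li, I. Mertz and E. Pyne. The structure of catalytic space: Capturing randomness and time via compression. In *Proc. STOC 2025*.
5. E. D. Feldman and J. C. Owings, Jr. A class of universal linear bounded automata. *Inform. Sci.* 6 (1973).
6. T. Hagerup and F. Kammer. Succinct choice dictionaries. arXiv:1604.06058, 2016.
7. L. A. Hemaspaandra, P. Mukherji and T. Tantau. Overhead-free computation, DCFLs, and CFLs. arXiv:cs/0410035, 2004. Journal version: Context-free languages can be accepted with absolutely no space overhead. *Inform. and Comput.* 203 (2005).
8. F. C. Hennie. One-tape, off-line Turing machine computations. *Inform. and Control* 8 (1965), 553–578.
9. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17 (1988), 935–938.
10. R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Develop.* 31 (1987), 249–260.
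11. S.-Y. Kuroda. Classes of languages and linear-bounded automata. *Inform. and Control* 7 (1964), 207–223.
12. OpenAI. An exponential state lower bound for two-way nondeterministic complementation. Preprint, github.com/openai/math, 2026.
13. OpenAI. An exponential two-way deterministic state lower bound for one-way liveness. Preprint, github.com/openai/math, 2026.
14. G. Pighizzini. One-tape Turing machine variants and language recognition. arXiv:1507.08582, 2015.
15. J. I. Seiferas. Relating refined space complexity classes. *J. Comput. System Sci.* 14 (1977).
16. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Inform.* 26 (1988), 279–284.
17. J. Ziv and A. Lempel. A universal algorithm for sequential data compression. *IEEE Trans. Inform. Theory* 23 (1977), 337–343.
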